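\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\spd}{\mathfrak{c}}
\newcommand{\hU}{\hat U}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The fastest wave is stable]{The Fastest Wave Is Stable: Traveling Pulses in Skew-Gradient Systems without a Small Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

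\begin{abstract}
We relate stability to speed for traveling waves of skew-gradient reaction-diffusion systems with equal diffusivities. Every profile is assigned a speed, and we prove three results about waves whose speed exceeds an explicit threshold. First, such a pulse or front is nonlinearly stable if and only if it is a local maximum of the speed. No index calculation or transversality assumption is needed. Second, a dissipative system with a wave above the threshold has a fastest wave, and the set of fastest waves is stable. Third, in the monostable FitzHugh-Nagumo system the fastest wave is a pulse exactly when the rest state is a node, and it is then asymptotically stable. This yields stable pulses in an explicit region of parameter space, with no use of singular perturbation theory or of a computer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A reaction-diffusion system can support many traveling waves, and one would like to recognize the stable ones by a visible feature. In the theory of nerve conduction the traditional candidate is speed: of two pulses, the faster is expected to be the stable one \cite{Hux,RK}. This rule has been confirmed in situations where the pulse can be written down to leading order or enclosed by a computer. Here we prove a general form of it for skew-gradient systems.

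We consider
\begin{equation}\label{pde}
U_t=U_{xx}+Q\nabla F(U),\qquad U=(u,v)\in\R^p\times\R^q,\qquad Q=\mathrm{diag}(I_p,-I_q).
\end{equation}
These are the skew-gradient systems of Yanagida \cite{Ya02} with equal diffusivities, as studied by Cornwell \cite{Co}. (The positive diagonal matrix $S$ in \cite{Co} is removed by substituting $S^{1/2}U$ for $U$.) We regard $u$ as a set of activators and $v$ as a set of inhibitors. A matrix is called Hurwitz if its eigenvalues have negative real parts. We always assume the following.
\begin{enumerate}[label=(H\arabic*)]
\item $F$ is real analytic, $F(0)=0$, $\nabla F(0)=0$, and $QF''(0)$ is Hurwitz.
\item $F_{vv}$ is bounded, and $F_{vv}\ge\beta I$ and $|F_{uv}|\le\sigma$ (operator norm) for constants $\beta,\sigma>0$.
\end{enumerate}
The model example is the FitzHugh-Nagumo system
\begin{equation}\label{fhn}
u_t=u_{xx}+f(u)-v,\qquad v_t=v_{xx}+\eps(u-\gamma v),\qquad f(u)=u(1-u)(u-a),
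\end{equation}
with $0<a<1/2$ and $\eps,\gamma>0$. Substituting $\sqrt\eps\,v$ for $v$ puts it in the form (\ref{pde}), with $F=\int_0^uf-\sqrt\eps\,uv+\frac12\eps\gamma v^2$. Thus $\beta=\eps\gamma$ and $\sigma=\sqrt\eps$.

In the frame $z=x-ct$, with $c>0$, equation (\ref{pde}) reads
\begin{equation}\label{frame}
U_t=G(U):=U_{zz}+cU_z+Q\nabla F(U).
\end{equation}
A \emph{wave} of speed $c$ is a nonzero bounded steady state $\hU=(\hu,\hv)$ with $\hU(+\infty)=0$. It has a \emph{stable wake} if $U_-=\hU(-\infty)$ exists and $QF''(U_-)$ is Hurwitz. It is a \emph{pulse} if $U_-=0$. We call a speed $c>0$, or a wave with that speed, \emph{fast} if
\begin{equation}\label{fast}
m:=\frac{c^2}{4}+\beta>\sigma,\qquad\text{that is,}\qquad c>c_\sharp:=2\sqrt{\max(\sigma-\beta,0)}.
\end{equation}
For (\ref{fhn}) this is implied by the condition $\eps<c^4/16$ of \cite{Co}. Let $BU$ denote the bounded, uniformly continuous functions.

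\begin{define}
A wave $\hU$ is \textbf{stable} if for every $r>0$ there is $\delta>0$ such that each solution of (\ref{frame}) with $U(0)\in BU$ and $\|U(0)-\hU\|_\infty<\delta$ satisfies $\|U(t)-\hU\|_\infty<r$ for all $t\ge0$. It is \textbf{asymptotically stable} if, for small $\delta$, these solutions also converge uniformly to translates of $\hU$.
\end{define}

Without diffusion in $v$, the fast FitzHugh-Nagumo pulse was shown to be stable for sufficiently small $\eps$ by Jones \cite{Jo} and Yanagida \cite{Ya85}; see also \cite{CdRS}. Arioli and Koch \cite{AK} treated $\eps=0.01$ with computer assistance. For (\ref{fhn}), Chen and Choi \cite{CC} constructed pulses for small $\eps$ by minimizing a weighted functional under a constraint on sign changes, and left their stability open. Cornwell \cite{Co} showed that a Maslov index bounds the number of real unstable eigenvalues of a pulse of (\ref{pde}) from below, and counts them for (\ref{fhn}). Cornwell and Jones \cite{CJ} then computed this index along the singular orbit and obtained stable pulses of (\ref{fhn}), again for sufficiently small $\eps$. Index theorems for standing pulses and for fronts are in \cite{CH,Xi}. Such theorems reduce stability to a calculation that requires detailed knowledge of the wave.

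We avoid that calculation by assigning a speed to every profile. Theorem \ref{thm:local} says that a fast wave with a stable wake is stable if and only if it is a local maximum of the speed. Theorem \ref{thm:fastest} says that in a dissipative system the global maximum is attained by a wave, as soon as one profile is fast. Theorem \ref{thm:fhn} determines when this wave is a pulse of (\ref{fhn}). One consequence is that (\ref{fhn}) has an asymptotically stable pulse whenever
\begin{equation}\label{region}
\gamma<\frac{4}{(1-a)^2},\qquad 2\sqrt\eps+\eps\gamma\le a,\qquad \sqrt\eps\le\frac{(1-2a)^2}{14}.
\end{equation}
The first inequality says that $0$ is the only homogeneous equilibrium. For $a=1/10$, the region contains all such $\gamma$ and all $\eps\le1/500$. To our knowledge this is the first proof of stability for the smooth FitzHugh-Nagumo nonlinearity that is neither asymptotic nor computer-assisted. We make no claim about unequal diffusivities or speeds below $c_\sharp$, and we do not prove uniqueness of the pulse or an exponential rate of convergence.

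Several of our tools have a history. For gradient systems, the exponentially weighted action and the variational characterization of the speed come from \cite{FM,He,Mu,LMN,GR}. Its nonlocal version for (\ref{fhn}) is that of \cite{CC}; see also \cite{CCF}. Our Lyapunov functional is a moving-frame, nonlinear version of those used for standing waves in \cite{CJM,CS}, and is in the spirit of \cite{BM}. For analytic gradient flows in finite dimensions, the equivalence of stability and local minimality is due to Absil and Kurdyka \cite{AbK}. We use the \L ojasiewicz-Simon method \cite{Lo,Si}, with a decaying forcing term as in \cite{HT}.

The paper is arranged as follows. In \S2 we introduce the action, the Lyapunov functional and the speed of a profile. In \S3 we prove the stability criterion, and in \S4 we construct the fastest wave. In \S5 we turn to (\ref{fhn}). The main step there is a half-line comparison which shows that the fastest wave fires only once.

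\section{The Action and the Speed of a Profile}

Fix a fast speed $c$. Let $L^2_c$ be the Hilbert space with inner product $\langle w_1,w_2\rangle=\int e^{cz}w_1\cdot w_2\,dz$ and norm $\|\cdot\|$, and let $H^j_c$ be the associated Sobolev spaces. The operator $D=-\p_z^2-c\p_z$ is self-adjoint on $L^2_c$, with $\langle Dw,w\rangle=\|w'\|^2$. For $w\in H^1_c$ we have the standard inequalities
\begin{equation}\label{poincare}
\tfrac{c^2}{4}\|w\|^2\le\|w'\|^2,\qquad |w(z)|^2\le c^{-1}e^{-cz}\|w'\|^2.
\end{equation}

At an equilibrium with Hurwitz Jacobian, the spatial eigenvalues $\mu$ of the equation $G(U)=0$ satisfy $\re(\mu^2+c\mu)>0$ and come in pairs with sum $-c$. Therefore
\begin{equation}\label{gap}
\text{half of them have }\re\mu>0\text{, and the other half have }\re\mu<-c.
\end{equation}
In particular, a wave and its derivatives decay exponentially faster than $e^{-cz}$ at $+\infty$, so every wave lies in $H^2_c$.

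For $U\in H^1_c$, define the \emph{action}
\[
\A_c(u,v)=\int e^{cz}\Big(\tfrac12|u'|^2-\tfrac12|v'|^2-F(u,v)\Big)dz=\mathcal P(u)-\mathcal R(u,v),
\]
where
\[
\mathcal P(u)=\int e^{cz}\big(\tfrac12|u'|^2-F(u,0)\big)dz,\qquad
\mathcal R(u,v)=\int e^{cz}\big(\tfrac12|v'|^2+F(u,v)-F(u,0)\big)dz.
\]
Until \S4 we evaluate $\mathcal P$ only on bounded functions, where it is finite. The $L^2_c$-gradient of $\A_c$ is $-QG$. By (H2), $\mathcal R$ is finite on $L^2_c\times H^1_c$ and strongly convex in $v$. It has a unique minimizer $v=V(u)$, characterized by $DV+F_v(u,V)=0$. We set
\[
\Phi_c(u)=\max_v\A_c(u,v)=\A_c(u,V(u)),\qquad \E_c(u,v)=2\Phi_c(u)-\A_c(u,v),
\]
and omit the subscript when $c$ is fixed. Translation by $s$ to the right multiplies each of these functionals by $e^{cs}$.

For a wave, $\hv=V(\hu)$, and so $\hu\ne0$. Moreover, the derivative of $e^{cz}(\frac12\hU'\cdot Q\hU'+F(\hU))$ is $-c$ times the integrand of $\A(\hU)$. Hence
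\begin{equation}\label{zero}
\A(\hU)=\Phi(\hu)=\E(\hU)=0.
\end{equation}
In the next lemma we write $G(U)=(G_1,G_2)$.

\begin{lemma}\label{lem:V}
\begin{enumerate}[label=(\roman*)]
\item $V$ is Lipschitz from $L^2_c$ to $H^1_c$, and
\[
\|V(u)'\|\le\tfrac\sigma m\|u'\|,\qquad \|V(u_1)-V(u_2)\|_\infty\le\tfrac\sigma\beta\|u_1-u_2\|_\infty.
\]
\item $\Phi(u)-\A(u,v)\ge\frac12\|(v-V(u))'\|^2$. If $v\in H^2_c$, then $\|v-V(u)\|\le\|G_2\|/m$ and $\Phi(u)-\A(u,v)\le\|G_2\|^2/m$.
\item The map $u\mapsto\mathcal R(u,V(u))$ is $C^1$ on $L^2_c$, with gradient $F_u(u,V(u))-F_u(u,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $d=V(u_1)-V(u_2)$ solves $Dd+\Gamma(z)d=h$, where $\Gamma\ge\beta I$ and $|h|\le\sigma|u_1-u_2|$. Pairing with $d$ gives
\[
m\|d\|^2\le\|d'\|^2+\beta\|d\|^2\le\sigma\|u_1-u_2\|\,\|d\|.
\]
This proves the Lipschitz property. Since $V$ commutes with translations, difference quotients give the bound on $V(u)'$. Pairing instead with $(|d|-\lambda)_+d/|d|$, where $\lambda=\sigma\|u_1-u_2\|_\infty/\beta$, gives $|d|\le\lambda$.

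The first claim in (ii) is strong convexity. Since $-G_2=Dv+F_v(u,v)$, the quantity $\langle-G_2,v-V\rangle$ is at least $m\|v-V\|^2$. By convexity it is also at least $\mathcal R(u,v)-\mathcal R(u,V)$. The other two claims follow.

For (iii), the gradient $\p_u\mathcal R=F_u(u,v)-F_u(u,0)$ is pointwise bounded by $\sigma|v|$. It is therefore continuous as a map $L^2_c\times L^2_c\to L^2_c$. The increment of $\mathcal R(u,V(u))$ from $u$ to $u+h$ lies between the increments of $\mathcal R(\cdot,V(u+h))$ and of $\mathcal R(\cdot,V(u))$, and the claim follows.
\end{proof}

The action itself is not monotone along solutions, but $\E$ is. This explains the threshold (\ref{fast}).

\begin{prop}\label{prop:diss}
We have $\E(U)\ge\Phi(u)$, and $|\E(U)-\A(U)|\le\frac2m\|G(U)\|^2$ for bounded $U\in H^2_c$. Let $U$ be a bounded solution of $U_t=G(U)+E$ on $[0,T]$, with $U(0)\in H^1_c$ and $|E|\le C|U|$. Then $\E(U(t))$ is absolutely continuous, and
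\begin{equation}\label{diss}
\frac{d}{dt}\E(U)\le-\kappa\|G(U)\|^2+3\|G(U)\|\,\|E\|,\qquad \kappa=1-\frac\sigma m>0.
\end{equation}
\end{prop}

\begin{proof}
The first two statements follow from Lemma \ref{lem:V}(ii). The solution satisfies a linear equation $U_t=-DU+M(z,t)U$ with $M$ bounded. It therefore belongs to $C([0,T];H^1_c)\cap L^2(0,T;H^2_c)\cap H^1(0,T;L^2_c)$.

On uniformly bounded functions, $\E$ is the sum of $\frac12\|U'\|^2$ and a $C^1$ functional on $L^2_c$, so the chain rule applies. By Lemma \ref{lem:V},
\[
\nabla\E=-G+(2e,0),\qquad e=F_u(u,v)-F_u(u,V(u)),\qquad \|e\|\le\tfrac\sigma m\|G_2\|.
\]
Thus $\langle\nabla\E,G\rangle\le-\|G\|^2+\frac{2\sigma}m\|G_1\|\|G_2\|\le-\kappa\|G\|^2$, and $\|\nabla\E\|\le3\|G\|$.
\end{proof}

To compare different speeds we use the variable $y=cz$. A \emph{profile} is a nonzero $w\in H^1_1$, where the weight is $e^y$; we denote the norm of $L^2_1$ by $\|\cdot\|_1$. Put
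\[
\phi(c,w)=c\,\Phi_c(w(c\,\cdot))=\max_v\int e^y\Big(\frac{c^2}2\big(|w'|^2-|v'|^2\big)-F(w,v)\Big)dy.
\]
For fast speeds $c_1<c_2$, and $m_1=c_1^2/4+\beta$, we have
\begin{equation}\label{mono}
\frac{c_2^2-c_1^2}{2}\Big(1-\frac{\sigma^2}{m_1^2}\Big)\|w'\|_1^2\le\phi(c_2,w)-\phi(c_1,w)\le\frac{c_2^2-c_1^2}{2}\|w'\|_1^2.
\end{equation}
The upper bound holds for each $v$ separately. For the lower bound, insert the maximizer for $c_1$ into $\phi(c_2,w)$ and use Lemma \ref{lem:V}(i).

\begin{define}
The \textbf{speed} of a profile is $\spd(w)=\inf\{c>c_\sharp:\phi(c,w)\ge0\}$.
\end{define}

By (\ref{mono}), for fast $c$ we have
\begin{equation}\label{equiv}
\spd(w)\le c\iff\Phi_c(w(c\,\cdot))\ge0.
\end{equation}
By (\ref{zero}) and (\ref{mono}), the profile $\hat w=\hu(\cdot/c)$ of a fast wave satisfies $\spd(\hat w)=c$.

\section{Stability and Local Maxima of the Speed}

This section is devoted to the following criterion.

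\begin{theorem}\label{thm:local}
Assume (H1) and (H2), and let $\hU$ be a fast wave with speed $c$ and a stable wake. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\hU$ is stable.
\item $\Phi_c(u)\ge0$ for all $u\in H^1_c\cap BU$ with $\|u-\hu\|_\infty$ sufficiently small.
\item $\hat w$ is a local maximum of $\spd$ on $H^1_1\cap BU$, with respect to the uniform norm.
\end{enumerate}
If these hold, then every solution starting uniformly close to $\hU$ converges uniformly to a wave of speed $c$.
\end{theorem}

The equivalence of (b) and (c) is (\ref{equiv}). For the rest there are three obstacles. The linearization may have a kernel of dimension greater than one. The weighted norm does not control the wake. Finally, a bounded perturbation need not have finite action. The first two are handled by the lemmas below, and the third by subtracting a decaying solution.

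We use the inequality of \L ojasiewicz \cite{Lo}: if $J$ is real analytic near $0\in\R^d$ and $J(0)=0$, then $|J|^{1-\theta}\le C|\nabla J|$ near $0$, for some $\theta\in(0,\frac12]$ and $C>0$.

\begin{lemma}\label{lem:loj}
There are $r,C>0$ and $\theta\in(0,\frac12]$ such that every $U\in H^2_c$ with $\|U-\hU\|_\infty\le r$ satisfies
\[
|\E(U)|\le C\big(\|G(U)\|^2+\|G(U)\|^{1/(1-\theta)}\big).
\]
\end{lemma}

\begin{proof}
Let $L=-D+QF''(\hU)$, so that $QL$ is self-adjoint on $L^2_c$. Put $Z=L^2\cap L^2_c$ and $Z^2=H^2\cap H^2_c$. A linear differential system is Fredholm of index zero if its limits at $\pm\infty$ are hyperbolic with unstable subspaces of equal dimension \cite{Pa}. By (\ref{gap}) this applies, after conjugation by the weights, to both $L:H^2_c\to L^2_c$ and $L:Z^2\to Z$.

By (\ref{gap}) again, these two operators have the same kernel $\mathcal K$, and $e^{cz}\psi\in L^1$ for $\psi\in\mathcal K$. The $L^2_c$-orthogonal projection $\Pi$ onto $\mathcal K$ therefore satisfies $\|\Pi W\|\le C\|W\|_\infty$. The operator $\mathcal T=QL+\Pi$ is injective by self-adjointness, so it is invertible in both settings.

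Write $QG(\hU+W)=QLW+N(W)$. The map $N$ is analytic from a ball in $Z^2$ to $Z$, and
\[
\|N(W_1)-N(W_2)\|\le C(\|W_1\|_\infty+\|W_2\|_\infty)\|W_1-W_2\|.
\]
The implicit function theorem gives an analytic family $W_\xi\in Z^2$, for small $\xi\in\mathcal K$, with $\mathcal TW_\xi+N(W_\xi)=\xi$ and $W_0=0$. The function $J(\xi)=\A(\hU+W_\xi)$ is analytic, and $J(0)=0$. Thus
\[
|J(\xi)|^{1-\theta}\le C|\nabla J(\xi)|\le C\|G(\hU+W_\xi)\|.
\]

Given $U=\hU+W$ as in the lemma, take $\xi=\Pi W$. Then
\[
\mathcal T(W-W_\xi)=QG(U)-N(W)+N(W_\xi).
\]
For small $r$ it follows that $\|W-W_\xi\|_{H^2_c}\le C\|G(U)\|$. Consequently $\|G\|\le C\|G(U)\|$ along the segment from $U$ to $\hU+W_\xi$, and $|\A(U)-J(\xi)|\le C\|G(U)\|^2$. Together with the bound on $|\E-\A|$ in Proposition \ref{prop:diss}, these estimates prove the lemma.
\end{proof}

\begin{lemma}\label{lem:sup}
There are $r,C>0$ with the following property. Let $U_1$ solve $U_t=G(U)+E$ on $[0,T)$, let $G(U_2)=0$, and suppose that both stay within $r$ of $\hU$ in the uniform norm. Put $W=U_1-U_2$.
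\begin{enumerate}[label=(\roman*)]
\item $\sup_t\|W\|_\infty\le C\|W(0)\|_\infty+C\sup_t(\|W\|+\|E\|_\infty)$. If $T=\infty$ and $\|W\|+\|E\|_\infty\to0$, then $\|W\|_\infty\to0$.
\item If $E=0$ and $W(0)\in L^2_c$, then $\sup_t\|W\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W_t=-DW+MW+E$ with $M$ bounded. Let $M_-=QF''(U_-)$ and $M_+=QF''(0)$. Given $\tau>0$, choose $R$ large and $r$ small so that $|M-M_\pm|\le\tau$ for $\pm z\ge R$.

For some $\eta>0$, the semigroup $e^{t(M_--D)}$ has norm at most $Ce^{-\eta t}$ on $L^\infty$, and at most $Ct^{-1/4}e^{-\eta t}$ from $L^2$ to $L^\infty$. Also, $\|W\|_{L^2(-R,\infty)}\le e^{cR/2}\|W\|$. Variation of constants gives
\[
\|W(t)\|_\infty\le Ce^{-\eta t}\|W(0)\|_\infty+C\int_0^te^{-\eta(t-s)}\Big(\tau\|W\|_\infty+\frac{C_R\|W\|}{(t-s)^{1/4}}+\|E\|_\infty\Big)ds.
\]
If $C\tau/\eta\le\frac12$, taking the supremum or the upper limit in $t$ proves (i).

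For (ii), use $e^{t(M_+-D)}$, which decays exponentially on $L^2_c$. The part of $W$ in $z\le R$ has bounded weighted norm, so
\[
\|W(t)\|\le C\|W(0)\|+C\int_0^te^{-\eta(t-s)}(\tau\|W\|+C_R)\,ds.
\]
The claim follows for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume (b), and fix $r$ so small that (b) and both lemmas apply in the uniform $r$-neighborhood of $\hU$. Let $\delta=\|U(0)-\hU\|_\infty$ be small and positive. Let $Y$ solve (\ref{frame}) with $Y(0)=U(0)-\hU$. Since $QF''(0)$ is Hurwitz, $\|Y(t)\|_\infty\le C\delta e^{-\eta t}$ for some $\eta>0$. The difference $\tilde U=U-Y$ starts at $\hU$ and satisfies
\[
\tilde U_t=G(\tilde U)+E,\qquad |E|=|\nabla F(\tilde U+Y)-\nabla F(\tilde U)-\nabla F(Y)|\le C|\tilde U||Y|.
\]
Thus Proposition \ref{prop:diss} applies to $\tilde U$, even if $U$ has infinite action.

Let $[0,T)$ be the maximal interval on which $\|\tilde U-\hU\|_\infty<r$ and $\|\tilde U-\hU\|<1$. On this interval $\|E\|+\|E\|_\infty\le C\delta e^{-\eta t}$. Put
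\[
\rho(t)=\|G(\tilde U)\|+\delta e^{-\eta t},\qquad h(t)=\E(\tilde U)+C_1\delta^2e^{-2\eta t}.
\]
For large $C_1$, independent of $\delta$, (\ref{diss}) gives $h'\le-\kappa\rho^2/4$. By (b) we have $\E(\tilde U)\ge\Phi(\tilde u)\ge0$, and so $0<h\le h(0)=C_1\delta^2\le1$.

It follows that $h^{1-\theta}\le C\rho$. This is trivial when $\rho\ge1$, and it is Lemma \ref{lem:loj} when $\rho\le1$. Therefore $(h^\theta)'\le-\rho/C$, and
\[
\int_0^T\|\tilde U_t\|\,dt\le C\int_0^T\rho\,dt\le C\delta^{2\theta}.
\]
Hence $\|\tilde U-\hU\|\le C\delta^{2\theta}$, and Lemma \ref{lem:sup}(i) gives the same bound in the uniform norm. For small $\delta$ we conclude that $T=\infty$ and that (a) holds.

The last display also shows that $\tilde U(t)$ has a limit $U_\infty$ in $L^2_c$, and that $\|G(\tilde U)\|\to0$ along a sequence of times. So $U_\infty$ is a bounded steady state in $L^2_c$, uniformly close to $\hU$. It is therefore a wave of speed $c$. By Lemma \ref{lem:sup}(i) with $U_2=U_\infty$, the convergence is uniform.

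Now suppose that (a) holds and (b) fails. Choose $u_0\in H^1_c\cap BU$ uniformly very close to $\hu$, with $\Phi(u_0)<0$. By Lemma \ref{lem:V}(i), $(u_0,V(u_0))$ is uniformly close to $\hU$. The solution $U$ with these data then stays within $r$ of $\hU$, where $r$ is as in the two lemmas.

We have $\E(U(t))\le\Phi(u_0)<0$, so Lemma \ref{lem:loj} bounds $\|G(U(t))\|$ away from zero. By (\ref{diss}), $\E(U(t))\to-\infty$. On the other hand, $\E(U)\ge\A(u,0)\ge-C\|U\|^2$, which is bounded below by Lemma \ref{lem:sup}(ii). This is a contradiction.
\end{proof}

\section{The Fastest Wave}

Theorem \ref{thm:local} suggests looking for a stable wave by maximizing the speed. For this we add a dissipativity assumption.
\begin{enumerate}[label=(H3)]
\item $F_{uu}(0)$ is negative definite, and $U\cdot Q\nabla F(U)\le C_0-\eta_0|U|^2$ for constants $C_0,\eta_0>0$.
\end{enumerate}
The maximum principle for $|U|^2$ shows that solutions with data in $BU$ are global and bounded. Moreover, $F(u,0)$ is bounded above, and it is nonpositive near $u=0$. Hence $F(u,0)\le C|u|^2$, and $\mathcal P$ is defined on all of $H^1_c$ with values in $(-\infty,\infty]$. Since $\phi(c,w)\ge(c^2/8-C)\|w\|_1^2$, the number
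\[
c^*=\sup\{\spd(w):w\in H^1_1,\ w\neq0\}
\]
is finite. We have $c^*>c_\sharp$ if some wave is fast, or if $\Phi_c(u)<0$ for a single $u$ and a single fast $c$. A wave of speed $c^*$ will be called a \emph{fastest wave}.

\begin{theorem}\label{thm:fastest}
Assume (H1)--(H3) and $c^*>c_\sharp$.
\begin{enumerate}[label=(\roman*)]
\item There is a wave of speed $c^*$, and there is none of greater speed. We have $\Phi_{c^*}\ge0$, so every fastest wave is a global minimizer.
\item Every fastest wave with a stable wake is stable.
\item For $c_\sharp<c<c^*$, the set $\mathcal O_c=\{U\in BU\cap H^1_c:\E_c(U)<0\}$ is open in $BU\cap H^1_c$, contains every fastest wave, and is invariant under translations and the forward flow. If $U_j\in\mathcal O_{c_j}$ and $c_j\uparrow c^*$, then suitable translates of a subsequence converge to a fastest wave, uniformly on every half-line $[-R,\infty)$.
\end{enumerate}
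\end{theorem}

Part (iii) is orbital stability of the set of fastest waves, in the manner of \cite{CL}, and it requires nothing of the wake. If $c$ is close to $c^*$, a solution starting in $\mathcal O_c$ resembles a fastest wave at every later time, both ahead of its leading edge and for a long distance behind it.

\begin{lemma}\label{lem:compact}
Suppose that $c_j\uparrow c^*$, $\|w_j'\|_1=1$ and $\phi(c_j,w_j)\le0$. Then $\phi(c_j,w_j)\to0$, and a subsequence converges in $H^1_1$ to a profile $w$ with $\phi(c^*,w)=0$.
\end{lemma}

\begin{proof}
By (\ref{equiv}), $\phi(c^*,\cdot)\ge0$. By (\ref{mono}), both $\phi(c_j,w_j)$ and $\phi(c^*,w_j)$ then tend to $0$. Pass to a subsequence that converges to some $w$, weakly and locally uniformly.

Since $|w_j(y)|\le e^{-y/2}$, there is an $R$ independent of $j$ such that $-F(w_j,0)\ge-C\mathbf 1_{\{y\le R\}}$. So Fatou's lemma applies to $-\int e^yF(w_j,0)\,dy$. For fixed $v\in C_0^\infty$, the integral $\int e^y(F(w_j,v)-F(w_j,0))\,dy$ converges. Passing to the limit and then maximizing over $v$, we obtain
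\[
0\ge\phi(c^*,w)+\tfrac12(c^*)^2\big(1-\|w'\|_1^2\big).
\]
Both terms are nonnegative, so both vanish. Convergence of the norms gives strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fastest}]
Choose fast speeds $c_j\uparrow c^*$ and profiles with $\spd(w_j)>c_j$. Translating, we may assume that $\|w_j'\|_1=1$. Let $w$ be given by Lemma \ref{lem:compact}, and put $c=c^*$ and $\hu=w(c\,\cdot)$. Then $\hu$ minimizes $\Phi_c$. By Lemma \ref{lem:V}(iii), compactly supported variations show that $\hU=(\hu,V(\hu))$ solves $G(\hU)=0$. It tends to $0$ at $+\infty$ by (\ref{poincare}).

To see that $\hU$ is bounded, let $s=|\hU|^2$. Then $Ds+2\eta_0s\le2C_0$ and $s\le Ce^{-cz}$. Let $\mu<-c$ solve $\mu^2+c\mu=2\eta_0$. For every $\tau>0$, the function $s-C_0/\eta_0-\tau e^{\mu z}$ is negative near $\pm\infty$ and has no positive maximum. Thus
\begin{equation}\label{apriori}
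|\hU|^2\le C_0/\eta_0,
\end{equation}
and the same argument applies to any wave. The speed of a fast wave is $\spd(\hat w)\le c^*$. This proves (i), and (ii) follows from Theorem \ref{thm:local}.

In (iii), openness and translation invariance are clear, and forward invariance is (\ref{diss}). In the frame of speed $c<c^*$, a fastest wave is the solution $\hU(z-(c^*-c)t)$. Along it, $\E_c$ equals $e^{c(c^*-c)t}\E_c(\hU)$. This is strictly decreasing by (\ref{diss}), so $\E_c(\hU)<0$.

Finally, let $U_j=(u_j,v_j)\in\mathcal O_{c_j}$. Since $\E=\Phi+(\Phi-\A)$, we have
\[
0\le\Phi_{c_j}(u_j)-\A_{c_j}(U_j)<-\Phi_{c_j}(u_j).
\]
In particular $u_j\ne0$. Pass to the variable $y=c_jz$, and translate so that Lemma \ref{lem:compact} applies to the rescaled $u_j$. The right side then tends to $0$. By Lemma \ref{lem:V}(ii), the rescaled $v_j-V(u_j)$ tends to $0$ in $H^1_1$.

In the variable $y$, the maximizer solves $-c^2(V''+V')+F_v(w,V)=0$. The estimate in the proof of Lemma \ref{lem:V} shows that it depends continuously on $(c,w)$ in $H^1_1$. So a subsequence of the rescaled $U_j$ converges in $H^1_1$, and by the proof of (i) the limit is a rescaled fastest wave. By (\ref{poincare}) the convergence is uniform on half-lines.
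\end{proof}

\section{Stable Pulses in a FitzHugh-Nagumo System}

System (\ref{fhn}) satisfies (H1)--(H3), and $c$ is fast when $c^2/4+\eps\gamma>\sqrt\eps$. The remaining question is what lies behind the leading edge of the fastest wave.

\begin{theorem}\label{thm:fhn}
Let $0<a<1/2$, $\eps>0$ and $0<\gamma<4/(1-a)^2$. Suppose that $c^*>c_\sharp$.
\begin{enumerate}[label=(\roman*)]
\item If
\begin{equation}\label{node}
2\sqrt\eps+\eps\gamma\le a,
\end{equation}
then every fastest wave is an asymptotically stable pulse. It satisfies $\hv>0$ and $\hu\le1$. The function $\hu$ has exactly two zeros, and is positive between them and negative outside. Up to translation there are finitely many such waves.
\item If (\ref{node}) fails, then the rest state is a focus of the kinetics, and no fastest wave is a pulse.
\end{enumerate}
Moreover, the assumption $c^*>c_\sharp$ holds whenever $\sqrt\eps\le(1-2a)^2/14$.
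\end{theorem}

\begin{cor}
System (\ref{fhn}) has an asymptotically stable traveling pulse throughout the region (\ref{region}).
\end{cor}

We work in the variables of (\ref{fhn}), and take $c=c^*$ until \S5.4. Write $f(u)=-au+g(u)$, where $g(u)=u^2(1+a-u)$. The operator $K=\eps(D+\eps\gamma)^{-1}$ is convolution with a positive kernel $k$, which is a pure exponential on each half-line. Then $\hv=K\hu$, and
\[
\Phi(u)=\tfrac12\big(\|u'\|^2+a\|u\|^2+\langle Ku,u\rangle\big)+\int e^{cz}\Big(\frac{u^4}4-\frac{1+a}3u^3\Big)dz.
\]
This is a quartic polynomial on $H^1_c\cap L^4_c$. If $\Phi'(u)\psi=0$, expansion gives
\begin{equation}\label{expand}
\Phi(u+\psi)=\Phi(u)+\Phi(\psi)+\int e^{cz}\,u\psi^2\big(\tfrac32u+\psi-1-a\big)dz.
\end{equation}
The restriction on $\gamma$ means that
\begin{equation}\label{monost}
\frac u\gamma-f(u)=u\Big(\frac1\gamma+(u-a)(u-1)\Big),\qquad \frac1\gamma+(u-a)(u-1)\ge\frac1\gamma-\frac{(1-a)^2}4>0.
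\end{equation}

Let $\delta_1,\delta_2$ be the roots of $\delta^2-(a-\eps\gamma)\delta+\eps=0$, and put $\nu_i=\eps\gamma+\delta_i$. The $-\nu_i$ are the eigenvalues of the kinetics at $0$. We have $\delta_1\delta_2=\eps$ and $\nu_1\nu_2=\eps(1+a\gamma)$. If $(D+a)u+v=h$ and $(D+\eps\gamma)v=\eps u$, then
\begin{equation}\label{triang}
(D+\nu_1)(v+\delta_1u)=\delta_1h,\qquad (D+\nu_2)v=\delta_2(v+\delta_1u).
\end{equation}
Condition (\ref{node}) says precisely that $\delta_1$ and $\delta_2$ are real and positive. Substitutions of this kind are familiar from \cite{dFM,CC}.

\subsection{The Shape of the Fastest Wave}
In this subsection and the next we assume (\ref{node}).

\begin{lemma}\label{lem:bounds}
Every wave satisfies $\hv>0$ and $\hu\le1$.
\end{lemma}

\begin{proof}
On bounded functions, $(D+\nu_i)^{-1}$ is convolution with a positive kernel of mass $1/\nu_i$. By (\ref{triang}),
\[
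\hv=\eps(D+\nu_2)^{-1}(D+\nu_1)^{-1}g(\hu).
\]
Let $M=\sup\hu$. Since $D\hu=f(\hu)-\hv$, the maximum principle gives $f(M)\ge\inf\hv$. If $M>1+a$, then $\inf g(\hu)=g(M)<0$, and
\[
\inf\hv\ge\frac{g(M)}{1+a\gamma}>g(M)>f(M),
\]
a contradiction. So $g(\hu)\ge0$. It is not identically zero, since otherwise $\hv=\hu=0$. Hence $\hv>0$. Then $f(M)\ge0$, which gives $M\le1$.
\end{proof}

The next lemma is the key step. We continue the wave from one of its zeros by a negative tail, and use (\ref{expand}) to show that any other continuation has larger action.

\begin{lemma}\label{lem:tail}
Let $\hU$ be a fastest wave with $\hu(z_0)=0$. Let $I$ be either of the open half-lines with endpoint $z_0$, and put $u_e=\hu\,\mathbf 1_{\R\setminus I}$. If $(Ku_e)(z_0)>0$, then $\hu<0$ on $I$.
\end{lemma}

\begin{proof}
Let $\bar g(s)=g(\min(s,0))\ge0$ and $\Psi(s)=-\int_0^s\bar g$. The function $\Psi$ is convex and nonnegative. Among the $\zeta\in H^1_c$ that vanish off $I$, minimize the strictly convex functional
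\[
\tfrac12\big(\|\zeta'\|^2+a\|\zeta\|^2+\langle K(u_e+\zeta),u_e+\zeta\rangle\big)+\int e^{cz}\Psi(\zeta)\,dz.
\]
Denote the minimizer by $\zeta$, and put $\bar u=u_e+\zeta$ and $\bar v=K\bar u$. On $I$ we have
\begin{equation}\label{taileq}
(D+a)\zeta+\bar v=\bar g(\zeta),\qquad (D+\eps\gamma)\bar v=\eps\zeta.
\end{equation}
Varying in the direction $\zeta$, and using $s\bar g(s)\le0$, gives $\langle\bar v,\zeta\rangle\le0$.

We claim that $\bar v(z_0)\ge0$. Since $k$ is exponential on each half-line, $Ku_e=\lambda k(\cdot-z_0)$ on $\bar I$, and $\lambda>0$ by hypothesis. So on $\bar I$ the function $\bar v$ agrees with $\tilde v=K\zeta+\lambda k(\cdot-z_0)\in H^1_c$. Now $(D+\eps\gamma)\tilde v/\eps$ is the sum of $\zeta$ and a point mass $\lambda$ at $z_0$. Pairing with $\tilde v$ gives
\[
0\le\langle\bar v,\zeta\rangle+\lambda e^{cz_0}\bar v(z_0),
\]
which proves the claim.

If $\nu>0$, $w\in H^1_c(I)$, $w(z_0)\ge0$ and $(D+\nu)w\ge0$ on $I$, then $w\ge0$; to see this, test with the negative part of $w$. Apply this to the two equations (\ref{triang}) in turn, with $(u,v,h)=(\zeta,\bar v,\bar g(\zeta))$. We obtain $\bar v+\delta_1\zeta\ge0$, and then $\bar v\ge0$, on $I$. Testing the first equation of (\ref{taileq}) with the positive part of $\zeta$ now gives $\zeta\le0$.

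Thus $\bar g(\zeta)=g(\zeta)$, $\zeta\in L^4_c$, and
\[
\big(D+(1-\zeta)(a-\zeta)\big)(-\zeta)=\bar v\ge0\quad\text{on }I.
\]
If $\zeta\equiv0$, this equation contradicts $\bar v=Ku_e>0$. The strong maximum principle therefore gives $\zeta<0$ on $I$.

Finally, let $\psi=\hu-\bar u$. It belongs to $H^1_c\cap L^4_c$ and vanishes off $I$, so $\Phi'(\bar u)\psi=0$. On $I$ we have $\bar u=-|\zeta|$ and, by Lemma \ref{lem:bounds}, $\psi\le1+|\zeta|$. Hence (\ref{expand}) gives
\[
0=\Phi(\hu)\ge\Phi(\bar u)+\Phi(\psi)+a\int_Ie^{cz}|\zeta|\psi^2\,dz.
\]
Since $\Phi\ge0$ at the speed $c^*$, we conclude that $\psi=0$. Thus $\hu=\zeta<0$ on $I$.
\end{proof}

\begin{prop}\label{prop:shape}
Every fastest wave is a pulse, and $\hu$ has the sign pattern stated in Theorem \ref{thm:fhn}(i).
\end{prop}

\begin{proof}
At any zero $z_0$ of $\hu$,
\[
K(\hu\mathbf 1_{\{z<z_0\}})(z_0)+K(\hu\mathbf 1_{\{z>z_0\}})(z_0)=\hv(z_0)>0.
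\]
One of the two terms is positive. By Lemma \ref{lem:tail}, $\hu$ is negative on one entire side of $z_0$. Also, $\hu$ is positive somewhere, because $\Phi(u)>0$ for nonzero $u\le0$. It follows that $\{\hu>0\}$ is an interval, and that $\hu<0$ outside its closure. In particular, $\hu$ has one sign near $-\infty$.

The wave equations give
\[
\frac{\hu}{\gamma}-f(\hu)=D\Big(\frac{\hv}{\eps\gamma}-\hu\Big),
\]
and the right side is the derivative of a bounded function. By (\ref{monost}), $\hu$ is integrable near $-\infty$. It is uniformly continuous, so it tends to $0$ there, and so does $\hv=K\hu$. Thus $\hU$ is a pulse.

Suppose that $\hu>0$ on a half-line. Then $(D+\eps\gamma)\hv>0$ there, and comparison gives $\hv\ge\lambda k$ for some $\lambda>0$. The decay rates of $k$ solve $\mu^2+c\mu=\eps\gamma$, while those of a pulse solve $\mu^2+c\mu=\nu_i>\eps\gamma$. So $\hv=o(k)$ at both ends, a contradiction. Hence the interval is bounded.
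\end{proof}

\begin{rem}
The pattern $-,+,-$ is the one imposed as a constraint in \cite{CC}. Here it is a property of the unconstrained minimizer. If a fast pulse minimizes the action over a class of profiles that contains the profile of a fastest wave, then (\ref{equiv}) shows that its speed is $c^*$. Such a pulse is therefore covered by Theorem \ref{thm:fhn}(i).
\end{rem}

\subsection{Isolation and Asymptotic Stability}
The equation $G(U)=0$ defines an analytic flow on $\R^4$. The origin has two-dimensional analytic local manifolds $W^s$ and $W^u$. Let $\mathcal S\subset W^s$ be an analytic circle that meets each nontrivial orbit of $W^s$ once, such as a small level set of a quadratic Lyapunov function. Let $\mathcal M\subset\mathcal S$ consist of the points with bounded orbits. These points represent the fastest waves modulo translation.

The set $\mathcal M$ is closed, by (\ref{apriori}). It is not all of $\mathcal S$. Indeed, the coordinate $v$ does not vanish identically on $T_0W^s$, so it takes negative values on $W^s$, whereas waves have $\hv>0$.

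Fix a point of $\mathcal M$, with pulse $\hU$, and take $R$ large. Let $(u,v)$ be the wave through a nearby point of $\mathcal M$. It is small at $z=-R$, and by continuous dependence and Proposition \ref{prop:shape} it satisfies $u<0<v$ on $(-\infty,-R]$. On that half-line,
\[
(D+\eps\gamma)v<0,\qquad (D+a)|u|=v-g(u)\le v.
\]
The maximum principle gives $v\le v(-R)$ and $|u|\le\max(|u(-R)|,v(-R)/a)$. The derivatives are then small as well. So the orbit stays near the origin for $z\le-R$, and it lies in $W^u$ at $z=-R$. Conversely, an orbit that lies in $W^u$ at $z=-R$ is bounded.

Thus $\mathcal M$ is locally the zero set of an analytic map on $\mathcal S$, and each of its points is either isolated or interior. The non-isolated points form an open and closed proper subset of the circle, so there are none. Hence $\mathcal M$ is finite.

By Theorem \ref{thm:local}, a fastest pulse $\hU$ is stable, and nearby solutions converge to nearby waves of speed $c^*$. The translates of each of the finitely many other fastest pulses stay a positive uniform distance away from $\hU$. The limit is therefore a translate of $\hU$. This completes the proof of Theorem \ref{thm:fhn}(i).

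\subsection{Sharpness of the Node Condition}
We now prove Theorem \ref{thm:fhn}(ii). First, $\eps\gamma<\sqrt\eps$. Otherwise $s+\eps/(s+\eps\gamma)$ is increasing for $s\ge0$, so that $D+K\ge1/\gamma$. By (\ref{monost}) we would then have $\Phi_c\ge0$ for all $c$, contrary to $c^*>c_\sharp$.

If (\ref{node}) fails, it follows that $|a-\eps\gamma|<2\sqrt\eps$. So $\delta_1$ and $\nu_1$ are not real, and the rest state is a focus. Let $\mu=\alpha+i\omega$, with $\alpha>0$ and $\omega\neq0$, solve $\mu^2+c\mu=\nu_1$. The spatial eigenvalues at $0$ are $\mu$, $-c-\mu$ and their conjugates.

Suppose that a fastest wave $\hU$ is a pulse, and put $w=\hv+\delta_1\hu$. Then $|w|$ is comparable to $|\hU|$, and $(D+\nu_1)w=\delta_1g(\hu)$. The usual asymptotics on the invariant manifolds give nonzero constants $b_\pm$ with
\[
\hu(z)=\re(b_-e^{\mu z})+o(e^{\alpha z})\quad(z\to-\infty),\qquad w(z)\sim b_+e^{-(c+\mu)z}\quad(z\to+\infty).
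\]
Multiplying the equation for $w$ by $e^{(c+\mu)z}$ and integrating, we find that
\[
\Lambda:=\int e^{(c+\mu)z}g(\hu)\,dz=\frac{(c+2\mu)b_+}{\delta_1}\ne0.
\]

Now place a second copy $\psi=\hu(\cdot+s)$ far behind the first. Since $\Phi(\hu)=\Phi(\psi)=0$, (\ref{expand}) gives
\[
e^{cs}\Phi(\hu+\psi)=\int e^{cy}\,\hu(y-s)\Big(\tfrac32\hu(y-s)\hu(y)^2-g(\hu(y))\Big)dy.
\]
We have $e^{\alpha s}|\hu(y-s)|\le Ce^{\alpha y}$, and $e^{(c+\alpha)y}\hu(y)^2$ is integrable. By dominated convergence,
\[
e^{(c+\alpha)s}\Phi(\hu+\psi)=-\re\big(b_-\Lambda e^{-i\omega s}\big)+o(1)\qquad(s\to\infty).
\]
This is negative for suitable $s$, which contradicts $\Phi_{c^*}\ge0$.

\subsection{An Explicit Fast Profile}
It remains to prove the last assertion of Theorem \ref{thm:fhn}. Put $\ell=\sqrt\eps\le(1-2a)^2/14$. Then
\[
f(u)-\ell u=u(u_+-u)(u-u_-),\qquad u_\pm=\tfrac12(1+a\pm\Delta),\qquad\Delta=\sqrt{(1-a)^2-4\ell}.
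\]
The scalar equation with this nonlinearity has the front $u_1(z)=u_+/(1+e^{u_+z/\sqrt2})$, whose speed is
\[
c_1=\frac{u_+-2u_-}{\sqrt2}=\frac{3\Delta-1-a}{2\sqrt2}.
\]
We claim that $c_1\ge2\sqrt\ell$. After squaring $3\Delta\ge1+a+4\sqrt{2\ell}$, the claim becomes
\[
(1-2a)(2-a)\ge2(1+a)\sqrt{2\ell}+17\ell.
\]
By the bound on $\ell$, it suffices that
\[
2-a\ge\frac{2(1+a)}{\sqrt7}+\frac{17(1-2a)}{14}.
\]
Both sides are affine in $a$. The right side is less than $1.98$ at $a=0$ and less than $1.14$ at $a=1/2$, so the claim holds.

Thus $c_1$ is fast, and at this speed $\|K\|\le\eps/m<\ell$. Also $u_1\in H^1_{c_1}$, since $u_+/\sqrt2>c_1$. Therefore
\[
\Phi_{c_1}(u_1)<\int e^{c_1z}\Big(\tfrac12(u_1')^2-\int_0^{u_1}(f(s)-\ell s)\,ds\Big)dz=0,
\]
where the equality is the scalar case of (\ref{zero}). By (\ref{equiv}), $c^*>c_1>c_\sharp$. This completes the proof of Theorem \ref{thm:fhn}, and $c_1$ is an explicit lower bound for the speed of the stable pulse. \qed

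\end{document}
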